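# Rational integers in non-Archimedean tiles and the fractional parts of $\xi(p/q)^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>q\ge 2$ be coprime. We study the sequences $\xi(p/q)^n$ modulo one by summing their digit expansions at the non-Archimedean places of the base. We prove that no such sequence with $\xi\ne0$ stays in an interval of length $1/p$. This settles a problem going back to Flatto, Lagarias and Pollington, previously solved for $p<q^2$. We then lower Flatto's exponent for the number of Mahler's Z-numbers from $0.5849\ldots$ to $0.558$. The same method gives a power saving for the $3x+1$ stopping time.

## 1. Introduction

Let $\beta=p/q$, where $p>q\ge2$ are coprime integers. The sequence $(\xi\beta^n)_{n\ge0}$ is uniformly distributed modulo one for almost every real $\xi$, but little is known that holds for every $\xi\neq0$. Flatto, Lagarias and Pollington [FLP95] proved that its fractional parts cannot all lie in an interval of length less than $1/p$.

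A natural question is whether an interval of length exactly $1/p$ can contain them. For an integer base this does happen, when the expansion of $\xi$ is Sturmian [BD05]. For $q\geq 2$, it was ruled out for a dense set of intervals in [FLP95] and for almost all intervals by Bugeaud [Bug04]. Dubickas [Dub09] ruled it out for all intervals under the condition $p<q^2$. For $p>q^2$ there are, to our knowledge, only partial results (see also [Dub19]). Our first theorem answers the question completely.

**Theorem 1.1.** *Let $p>q\ge2$ be coprime, let $\xi\ne0$ be real, and let $I\subset\mathbb R/\mathbb Z$ be a closed interval of length $1/p$. Then $\xi(p/q)^n \bmod 1$ lies outside $I$ for infinitely many $n$.*

The best known question on longer intervals is due to Mahler [Mah68].

**Notation 1.2.** A *Z-number in base $p/q$* is a real number $\xi>0$ such that $\{\xi(p/q)^n\}<1/q$ for all $n\ge0$. We denote by $Z_{p/q}(x)$ the number of Z-numbers not exceeding $x$.

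Mahler's problem is to show that there is no Z-number in base $3/2$. He proved that $Z_{3/2}(x)\ll x^{0.7}$. Flatto [Fla92] lowered the exponent to $\log_2(3/2)=0.5849\ldots$, and his argument gives $\log_q(p/q)$ whenever $p<q^2$. We know of no later improvement. The obstacle is that the integers up to $x$ are evenly distributed modulo $q^n$ only while $q^n\le x$, so that only $\log_q x$ terms of the sequence are used. We are able to use more terms.

**Theorem 1.3.** *If $q<p<q^2$, there exists $\theta<\log_q(p/q)$ such that $Z_{p/q}(x)\ll x^{\theta}$. In Mahler's case, $Z_{3/2}(x)\ll x^{0.558}$.*

The same obstacle occurs for the $3x+1$ map, given by $U(n)=n/2$ for even $n$ and $U(n)=(3n+1)/2$ for odd $n$. Terras [Ter76] showed that the integers whose orbit never falls below its starting point have density zero. Lagarias [Lag85] bounded their number up to $x$ by $O(x^{0.9499\ldots})$, which is the best bound we know of.

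**Theorem 1.4.** *The number of positive integers $n\le x$ such that $U^j(n)\ge n$ for all $j$ is $O(x^{0.941})$.*

Theorems 1.3 and 1.4 are upper bounds only. They settle neither Mahler's problem nor the $3x+1$ problem, and their implied constants are ineffective.

Our use of non-Archimedean places parallels an idea of Akiyama, Barat, Berthé and Siegel [ABBS08]. For a Pisot base that is not a unit, they adjoin to the Euclidean representation space the completions at the primes dividing the base. The product formula then applies, and a question about expansions becomes the question of which rational numbers lie in a compact tile. We use similar completions for $\beta=p/q$. A confined sequence yields a rational integer in a $q$-adic tile. Since $\beta$ is an $S$-unit for the enlarged set $S$ of places, the Subspace Theorem controls how the integers meet that tile. For other uses of $q$-adic representations of rational bases, see [AFS08, ST15].

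Several ideas are borrowed. The reduction of Theorem 1.1 to Sturmian words is known [BD05, Dub09]. Treating the terms of a lacunary series as separate variables in the Subspace Theorem comes from Corvaja and Zannier [CZ02]. Luca, Ouaknine and Worrell [LOW22] and Bugeaud and Laurent [BL23] applied this device to complex Sturmian series. The combination of moment estimates with the large sieve is familiar from work on integers with missing digits, such as [May19].

Section 2 introduces digits and tiles. Section 3 contains two Diophantine lemmas. Theorem 1.1 is proved in Section 4. Section 5 counts the integers of a tile, and Section 6 treats the base $3/2$ and the $3x+1$ map.

## 2. Rational bases, digits, and tiles

### 2.1. Beta-numeration

Let $T(x)=\{\beta x\}$ on $[0,1)$. The digits of $x$ are $d_n=\lfloor\beta T^nx\rfloor$ for $n\ge0$, and $x=\sum_{n\ge0} d_n\beta^{-n-1}$ in $\mathbb R$.

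Let $\mathcal L_L(x)$ be the set of words formed by the first $L$ digits of the points of $T^{-L}x$. We set $\mathcal L_L(x)=\emptyset$ for $x\ge1$. Sorting words by their last digit gives, for $x\in[0,1)$,
$$\mathcal L_L(x)=\bigsqcup_{e\ge0}\mathcal L_{L-1}\Big(\frac{x+e}{\beta}\Big)\cdot e.\tag{2.1}$$
A truncated greedy expansion is greedy. Hence every block of $L$ consecutive digits of any point belongs to $\mathcal L_L:=\mathcal L_L(0)$.

For $w=d_0\cdots d_{L-1}\in\mathcal L_L$, put
$$Y(w)=\sum_{j<L}d_j\,q^jp^{L-1-j}=\frac{p^L}{q}\sum_{j<L}d_j\beta^{-j-1}.$$
This is an integer in $[0,p^L]$.

### 2.2. Complete representation space

Let $S$ consist of the Archimedean place and the primes dividing $pq$, with their usual absolute values. Every product $u$ of powers of $p$ and $q$ satisfies $\prod_{v\in S}|u|_v=1$. Multiplication by $\beta^{-1}$ contracts $\mathbb R$, and it also contracts $\mathbb K_q=\prod_{\ell\mid q}\mathbb Q_\ell$.

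**Lemma 2.1.** *Let $(g_n)_{n\ge0}$ be integers and $s_n=qg_{n+1}-pg_n$. Then $g_0=-\frac1p\sum_{n\ge0}s_n\beta^{-n}$ in $\mathbb K_q$.*

*Proof.* By induction, $g_0=\beta^{-N}g_N-\frac1p\sum_{n<N}s_n\beta^{-n}$. The first term tends to $0$ in $\mathbb K_q$. ∎

### 2.3. The non-Archimedean tile

**Definition 2.2.** The *tile* $\mathcal T\subset\mathbb K_q$ is the closure of the set of sums $-\frac1p\sum_{n\ge0} d_n\beta^{-n}$, where $(d_n)$ runs over the digit sequences of the points of $[0,1)$.

The next statement is essentially due to Mahler and Flatto.

**Proposition 2.3.** *Let $p<q^2$. A Z-number $\xi$ is determined by its integer part $g$, and $g\in\mathcal T$. Moreover, for all $k,L\ge1$, there are $w_1,\dots,w_k\in\mathcal L_L$ such that*
$$p^{kL}g+\sum_{i=1}^kq^{(i-1)L}p^{(k-i)L}\,Y(w_i)\equiv0\pmod{q^{kL}}.\tag{2.2}$$

*Proof.* Write $\xi\beta^n=g_n+x_n/q$ with $g_n\in\mathbb Z$ and $x_n\in[0,1)$. Then $pg_n+\beta x_n=qg_{n+1}+x_{n+1}$. Hence $x_{n+1}=Tx_n$, and the digits of $x_0$ are $d_n=qg_{n+1}-pg_n$. Lemma 2.1 gives $g\in\mathcal T$.

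We have $0\le d_n<q$ and $d_n\equiv-pg_n \pmod q$. So $g_n$ determines $d_n$ and $g_{n+1}$. Therefore $g$ determines $x_0$, and hence $\xi$.

Finally, $q^Ng_N=p^Ng+Y(d_0\cdots d_{N-1})$. Taking $N=kL$ and cutting the word into $k$ blocks gives (2.2). ∎

## 3. Rational points in the complete space

### 3.1. Algebraic framework

We use Schlickewei's form of the Subspace Theorem (see [Bil08, Section 2]). Here $\|\cdot\|_\infty$ is the maximum norm.

**Theorem 3.1.** *For each $v\in S$, let $L_{v,1},\dots,L_{v,m}$ be linearly independent linear forms in $m$ variables with rational coefficients. Let $\varepsilon>0$. The non-zero $\mathbf x\in\mathbb Z^m$ such that*
$$\prod_{v\in S}\prod_{i=1}^m|L_{v,i}(\mathbf x)|_v\le\|\mathbf x\|_\infty^{-\varepsilon}$$
*lie in finitely many proper subspaces of $\mathbb Q^m$.*

### 3.2. Lacunary expansions

**Lemma 3.2.** *Fix $C\ge1$ and a non-zero rational $c$. If $G$ is large enough, there is no integer $z$ with $|z|\le e^{CG}$ such that*
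$$z=c\sum_{i\ge1}\beta^{-n_i}\quad\text{in }\mathbb K_q,$$
*where the $n_i$ are integers with $0\le n_1\le CG$ and $G\le n_{i+1}-n_i\le CG$ for all $i$.*

*Proof.* Suppose that there are examples with $G\to\infty$. Fix a prime $\ell\mid q$ and an integer $m$ with $m\log\ell\ge C+1$. Consider
$$\mathbf x=p^{n_m}\,(z,\beta^{-n_1},\dots,\beta^{-n_m})\in\mathbb Z^{m+1}.$$
Then $\log\|\mathbf x\|_\infty=O(G)$.At every place of $S$ take the coordinate forms $X_0,\dots,X_m$, except that at $\ell$ the form $X_0$ is replaced by $X_0-c(X_1+\dots+X_m)$. We evaluate the product in Theorem 3.1.

- The coordinates $X_1,\dots,X_m$ contribute $1$, by the product formula.
- The coordinate $X_0$ contributes at most $|z|$ over the places $v\neq\ell$.
- The modified form contributes $|c|_\ell\,|q|_\ell^{\,n_{m+1}}\le|c|_\ell\,\ell^{-mG}$.

So the product is at most $|c|_\ell\, e^{-G}$, and Theorem 3.1 applies for a suitable $\varepsilon$. Along a subsequence, we obtain a fixed non-trivial rational relation
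$$a_0z+\sum_{i=1}^m a_i\beta^{-n_i}=0.$$

Substituting the series for $z$ gives $\sum_{i\ge1}b_i\beta^{-n_i}=0$ in $\mathbb Q_\ell$. Here $b_i=a_0c+a_i$ for $i\le m$, and $b_i=a_0c$ for $i>m$. The $b_i$ do not depend on $G$, take finitely many values, and are not all zero. For large $G$, the first non-zero term is $\ell$-adically larger than all later terms. This is a contradiction. ∎

### 3.3. A spacing property

The following statement is of the type of Ridout's theorem.

**Lemma 3.3.** *For every $\varepsilon>0$ there is $c_\varepsilon>0$ with the following property. Let $a,b\ge0$ be integers. If $h,r$ are non-zero integers with $p^ar\ne h$ and $p^ar\equiv h\pmod{q^b}$, then*
$$|hr|\ge c_\varepsilon\, q^b e^{-\varepsilon(a+b)}.$$

*Proof.* We may assume that $|hr|<q^be^{-\varepsilon(a+b)}$. Put $\mathbf x=(p^ar,h)$, so that $\|\mathbf x\|_\infty\le p^{a+b}$. Take the forms $X_1-X_2$, $X_2$ at the primes dividing $q$, and $X_1$, $X_2$ at the other places of $S$. The product in Theorem 3.1 is at most
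$$|hr|\,q^{-b}<e^{-\varepsilon(a+b)}\le\|\mathbf x\|_\infty^{-\varepsilon/\log p}.$$
Hence $\lambda=p^ar/h$ belongs to a finite set depending only on $p,q,\varepsilon$. Moreover $\lambda\ne1$, and $|\lambda-1|\,|h|=|p^ar-h|\ge q^b$. Thus $|hr|\ge q^b/|\lambda-1|$. ∎

## 4. Intervals of length $1/p$

Suppose that Theorem 1.1 fails. After replacing $\xi$ by $\xi\beta^{n_0}$ for some $n_0$, we have
$$\xi\beta^n=g_n+y_n,\qquad g_n\in\mathbb Z,\quad y_n\in[u,u+1/p]\qquad(n\ge0),$$
for some real $u$. Put $s_n=qg_{n+1}-pg_n=py_n-qy_{n+1}$.

### 4.1. The digits are Sturmian

We recall the argument of [BD05, Dub09].

**Lemma 4.1.** *After discarding finitely many terms, we have*
$$s_n=a+\lfloor(n+1)\alpha+\varphi\rfloor-\lfloor n\alpha+\varphi\rfloor$$
*for an integer $a$, an irrational $\alpha\in(0,1)$ and a real $\varphi$.*

*Proof.* Since $|s_m-s_n|\le1+q/p<2$, the sequence takes its values in a set $\{a,a+1\}$.

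Suppose that it is not balanced. By [Lot02, Section 2.1], for some word $w$, the word $(a+1)\,w\,(a+1)$ occurs at a position $m$ and the word $a\,w\,a$ occurs at a position $n$. Put $\Delta_j=y_{m+j}-y_{n+j}$. Then
$$|\Delta_j|\le1/p,\qquad p\Delta_j=s_{m+j}-s_{n+j}+q\Delta_{j+1}.$$
For $j=|w|+1$ this gives $p\Delta_j\ge1-q/p>0$. Going backwards through $w$, we get $\Delta_1>0$. Then $p\Delta_0=1+q\Delta_1>1$, which is impossible.

Suppose next that $s_{n+Q}=s_n$ for all large $n$, with $Q\geq1$. The integers $z_n=g_{n+Q}-g_n$ then satisfy $qz_{n+1}=pz_n$ for large $n$. So they are divisible by every power of $q$, and they vanish. Hence $(g_n)$ is bounded, contrary to $\xi\neq0$.

By the Morse–Hedlund theorem [Lot02, Section 2.1], a balanced word that is not ultimately periodic has the stated form, with either floors or ceilings. The two forms agree from some index on. ∎

### 4.2. Proof of Theorem 1.1

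Let $P/Q$ and $P'/Q'$ be consecutive convergents of $\alpha$, with $Q$ large and $\delta=Q\alpha-P>0$. Then $\delta'=P'-Q'\alpha$ lies in $(0,\delta)$. Set $\chi_n=1$ if $\{n\alpha+\varphi\}\in[1-\delta,1)$, and $\chi_n=0$ otherwise. Then
$$\lfloor(n+Q)\alpha+\varphi\rfloor-\lfloor n\alpha+\varphi\rfloor=P+\chi_n,$$
and therefore
$$s_{n+Q}-s_n=\chi_{n+1}-\chi_n.\tag{4.1}$$

Let $n_1<n_2<\cdots$ be the indices $n\ge0$ with $\chi_n=1$. We bound their gaps.

For $0<j<Q'$, the distance from $j\alpha$ to $\mathbb Z$ is at least $\delta$. Hence $n_{i+1}-n_i\ge Q'$.

Now take any $Q+Q'$ consecutive points of the orbit $n\alpha+\varphi \bmod 1$, numbered by $0\le j<Q+Q'$. If $j<Q'$, the point $j+Q$ lies at distance $\delta$ to the right of the point $j$. If $j\ge Q'$, the point $j-Q'$ lies at distance $\delta'$ to its right. So these points meet every half-open arc of length $\delta$. Hence $n_1\le2Q'$ and $n_{i+1}-n_i\le2Q'$.

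Apply Lemma 2.1 to the integers $g_{n+Q}-g_n$. By (4.1), we have in $\mathbb K_q$
$$-p(g_Q-g_0)=\sum_{n\ge0}(\chi_{n+1}-\chi_n)\beta^{-n}=(\beta-1)\sum_{i\ge1}\beta^{-n_i}-\beta\chi_0 .$$
Thus the integer $z=q(g_Q-g_0)-\chi_0$ satisfies
$$z=-\frac{p-q}{p}\sum_{i\ge1}\beta^{-n_i}.$$
Its real size is $O(\beta^Q)$, with a constant independent of $Q$. Since $Q\le Q'$ and $Q$ can be taken arbitrarily large, this contradicts Lemma 3.2 with $G=Q'$. ∎

## 5. Counting the integers of a tile

We write $\mathrm e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. Throughout this section, $k\ge2$ is a fixed even integer.

### 5.1. Reduction to moments

Let $W$ be a finite set with a map $Y\colon W\to\mathbb Z_{\ge0}$. Put $F_W(t)=\sum_{w\in W}\mathrm e(tY(w))$ and
$$J_k(W)=\int_0^1|F_W(t)|^k\,dt=\#\Big\{(w^1,\dots,w^k)\in W^k:\ \sum_{s=1}^k(-1)^sY(w^s)=0\Big\}.$$

The next proposition bounds a count involving $k$ blocks of digits by the $k$-th moments of the single blocks.

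**Proposition 5.1.** *Let $K\ge1$ be an integer and $\varepsilon>0$. For $1\le i\le k$, let $W_i$ be a set as above with $Y\le M_i$ on $W_i$. Let $\gamma_i=u_i/q^{b_i}$, where $u_i,a_i,b_i$ are integers with $b_i\ge0$,*
$$u_ip^{a_i}\equiv1\pmod{q^{b_i}}\qquad\text{and}\qquad p^{a_i}\ge K .$$
*Then the number of $(w_1,\dots,w_k)\in W_1\times\dots\times W_k$ with $\big\|\sum_i\gamma_iY(w_i)\big\|\le\frac1{2K}$ is*
$$\ll\ \prod_{i=1}^k\left[e^{\varepsilon(a_i+b_i)}\Big(1+\frac{M_i}{\min(K,q^{b_i})}\Big)J_k(W_i)\right]^{1/k},$$
*where the implied constant depends only on $p,q,k,\varepsilon$.*

*Proof.* The Fejér kernel $\sum_{|h|<K}(1-|h|/K)\,\mathrm e(ht)$ is non-negative, and it is at least $4K/\pi^2$ when $\|t\|\le1/(2K)$. By Hölder's inequality, the number in question is therefore
$$\ll\frac1K\sum_{|h|<K}\prod_i|F_{W_i}(h\gamma_i)|\le\prod_i\Big(\frac1K\sum_{|h|<K}|F_{W_i}(h\gamma_i)|^k\Big)^{1/k}.$$

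We estimate one factor and drop the index $i$. Put $K'=\min(K,q^b)$. For $0<h<K'$, write $\|h\gamma\|=|r|/q^b$ with $r\equiv hu\pmod{q^b}$. Then $p^ar\equiv h \pmod{q^b}$. We have $r\ne0$ because $h<q^b$, and $p^ar\ne h$ because $h<p^a$. Lemma 3.3 gives
$$\|h\gamma\|\ge\delta:=c_\varepsilon e^{-\varepsilon(a+b)}/K'.$$
So any $K'$ consecutive multiples of $\gamma$ are $\delta$-separated modulo one.

The large sieve [MV73] states that, for $\delta$-separated points $t_j$ and a trigonometric polynomial $H$ with frequencies in $[0,M']$,
$$\sum_j|H(t_j)|^2\le(M'+1+\delta^{-1})\int_0^1|H|^2.$$
Apply it to $H=F_W^{k/2}$, with $M'=kM/2$. The range $|h|<K$ is covered by $O(K/K')$ runs of $K'$ consecutive integers. Hence
$$\frac1K\sum_{|h|<K}|F_W(h\gamma)|^k\ll\frac{M+K'e^{\varepsilon(a+b)}}{K'}\,J_k(W).$$
The proposition follows. ∎

### 5.2. Moments of the admissible words

Functions on $[0,1)$ are extended by zero to $[1,\infty)$. For $0\le\rho\le1$ and $x\in[0,1)$, define
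$$P_\rho f(x)=f\Big(\frac x\beta\Big)+\rho\sum_{e\ge1}f\Big(\frac{x+e}\beta\Big).$$
Then
$$\int_0^1P_\rho f=\beta\Big(\int_0^1f-(1-\rho)\int_{1/\beta}^1f\Big).\tag{5.1}$$

Put $t_0=1$ and $t_{i+1}=\{\beta t_i\}$. The exact denominator of $t_i$ is $q^i$, so no $t_i$ vanishes. Let $m\ge1$ be the least positive index with $\beta t_m>1$. It exists, since otherwise the $t_i$ would grow geometrically.

Let $\mathcal C$ be the set of finite sums $f=\sum_{i\ge0}c_i\mathbf 1_{[0,t_i)}$ with $c_i\ge0$ and
$$c_1,\dots,c_m\le c_0,\qquad\sum_{i>m}c_i\le c_0.\tag{5.2}$$
Such a function is non-increasing and satisfies $c_0\le f\le(m+2)c_0$ on $[0,1)$.

**Lemma 5.2.** *For every $\rho\in[0,1]$, we have $P_\rho\,\mathcal C\subset\mathcal C$.*

*Proof.* Let $\rho_0=1$ and $\rho_e=\rho$ for $e\ge1$. Writing $\beta t_i=n+t_{i+1}$, we find
$$P_\rho\mathbf 1_{[0,t_i)}=\Big(\sum_{e<n}\rho_e\Big)\mathbf 1_{[0,1)}+\rho_n\mathbf 1_{[0,t_{i+1})}.$$
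We have $n\ge1$ for $i=0$ and for $i=m$. So the coefficients $c_i'$ of $P_\rho f$ satisfy $c'_0\ge c_0+c_m$ and $c'_{i+1}\le c_i$. These inequalities preserve (5.2). ∎

Fix $\eta\in(0,1)$ such that
$$\int_{1/\beta}^1f\ge\eta\int_0^1f\qquad\text{for all }f\in\mathcal C.\tag{5.3}$$
For instance, $\eta=(1-1/\beta)/(m+2)$ is suitable. Set
$$\rho=1-\frac{2-2\cos(\pi/p)}{\lfloor\beta\rfloor}\in[0,1),\qquad\kappa=1-(1-\rho)\eta<1,$$
and
$$\Lambda_k=\frac{\beta^k}{p}\big(1+(p-1)\kappa^k\big).$$

**Proposition 5.3.** *We have $J_k(\mathcal L_L)\le(m+2)^k\Lambda_k^L$ for all $L$.*

*Proof.* Let $\omega\ne1$ be a $p$-th root of unity, and let $f_0\ge f_1\ge\dots\ge f_{\lfloor\beta\rfloor}\ge0$. Write $f_0+\omega f_1=(f_0-f_1)+(1+\omega)f_1$, and use $|1+\omega|\le2\cos(\pi/p)$. This gives
$$\Big|\sum_e\omega^ef_e\Big|\le\sum_ef_e-\big(2-2\cos(\pi/p)\big)f_1\le f_0+\rho\sum_{e\ge1}f_e.$$
We detect a congruence modulo $p$ by roots of unity. For $f\in\mathcal C$, $\mathbf x\in[0,1)^k$ and any integer $c$, we obtain
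$$\sum_{\substack{e_1,\dots,e_k\ge0\\ \sum(-1)^se_s\equiv c\ (\mathrm{mod}\ p)}}\ \prod_{s}f\Big(\frac{x_s+e_s}\beta\Big)\le\frac1p\prod_sP_1f(x_s)+\frac{p-1}p\prod_sP_\rho f(x_s).\tag{5.4}$$

Let $R_L(\mathbf x)$ be the maximum, over $z\in\mathbb Z$, of the number of solutions of
$$\sum_s(-1)^sY(w^s)=z,\qquad w^s\in\mathcal L_L(x_s).$$
If $w$ has length $L-1$, then $Y(we)=pY(w)+eq^{L-1}$. So the equation prescribes the alternating sum of the last digits modulo $p$. Once these digits are chosen, the shortened words satisfy an equation of the same kind. By (2.1), for some $c$ depending on $\mathbf x$ and $L$,
$$R_L(\mathbf x)\le\sum_{\sum(-1)^se_s\equiv c\ (\mathrm{mod}\ p)}R_{L-1}\Big(\frac{\mathbf x+\mathbf e}{\beta}\Big).$$

For $E\subset\{1,\dots,L\}$, let $f_E$ be obtained from $\mathbf 1_{[0,1)}$ by $L$ successive operators. The $j$-th operator is $P_\rho$ if $j\in E$, and $P_1$ otherwise. By Lemma 5.2, $f_E\in\mathcal C$. Starting from $R_0=1$ on $[0,1)^k$, induction and (5.4) give
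$$R_L(\mathbf x)\le p^{-L}\sum_E(p-1)^{|E|}\prod_sf_E(x_s).$$
By (5.1) and (5.3),
$$f_E(0)\le(m+2)\int_0^1f_E\le(m+2)\beta^L\kappa^{|E|}.$$
Since $J_k(\mathcal L_L)\le R_L(\mathbf 0)$, the binomial formula completes the proof. ∎

### 5.3. An upper bound for $Z_{p/q}(x)$

**Theorem 5.4.** *Let $p<q^2$. For every even $k\ge2$ and every $\varepsilon>0$,*
$$Z_{p/q}(x)\ll x^{\theta_k+\varepsilon},\qquad\text{where}\quad\theta_k=\frac{\log(\beta^{1/k}\Lambda_k)}{\log(q^k/p)}.$$
*For large $k$, we have $\theta_k<\log_q\beta$.*

*Proof.* Put $K=p^L$, and let $L$ be the least positive integer with $x\le q^{kL}/(2K)$. Let $g$ be the integer part of a Z-number not exceeding $x$, and let $w_1,\dots,w_k$ be as in (2.2). These words determine $g$ modulo $q^{kL}$, hence $g$ itself, hence the Z-number.

Multiply (2.2) by an inverse of $p^{kL}$ modulo $q^{kL}$, and divide by $q^{kL}$. We get
$$\frac g{q^{kL}}\equiv-\sum_{i=1}^k\gamma_iY(w_i)\pmod 1,$$
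where the $\gamma_i$ are as in Proposition 5.1, with $a_i=iL$ and $b_i=(k-i+1)L$. The left-hand side lies in $[0,1/(2K)]$. So Proposition 5.1 applies with $W_i=\mathcal L_L$ and $M_i=p^L$.

Since $p<q^2$, the quantity $\min(K,q^{b_i})$ equals $K$ for $i<k$, and equals $q^L$ for $i=k$. With Proposition 5.3, this gives
$$Z_{p/q}(x)\ll e^{\varepsilon L}\big(\beta^{1/k}\Lambda_k\big)^L$$
for every $\varepsilon>0$. The first assertion follows because $(q^k/p)^L\ll x$.

The inequality $\theta_k<\log_q\beta$ is equivalent to
$$\frac{\log\beta}k+\log\big(1+(p-1)\kappa^k\big)<(1-\log_q\beta)\log p .$$
The left-hand side tends to $0$ as $k\to\infty$. The right-hand side is positive because $\beta<q$. ∎

This proves the first part of Theorem 1.3.

## 6. Two examples

### 6.1. The base $3/2$

Here $t_1=1/2$, $t_2=3/4$, $m=2$ and $\rho=0$. For $f\in\mathcal C$, we have
$$\int_{2/3}^1f\ge\frac{c_0}3+\frac{c_2}{12}.$$
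By (5.2), we also have
$$\int_0^{2/3}f\le\frac23c_0+\frac12c_1+\frac23c_2+\frac23\sum_{i>2}c_i\le\frac{11}6c_0+\frac23c_2\le6\Big(\frac{c_0}3+\frac{c_2}{12}\Big).$$
So (5.3) holds with $\eta=1/7$, which gives $\kappa=6/7$. For $k=16$,
$$\Lambda_{16}=\frac{(3/2)^{16}+2\,(9/7)^{16}}3=256.11\ldots,\qquad(3/2)^{1/16}\Lambda_{16}<263 .$$
Therefore
$$\theta_{16}<\frac{\log263}{\log(2^{16}/3)}=0.5576\ldots$$
This completes the proof of Theorem 1.3. ∎

### 6.2. The $3x+1$ map

We prove Theorem 1.4 by applying Proposition 5.1 with $p=3$, $q=2$ and $k=4$.

**Parity words.** For $w=d_0\cdots d_{L-1}\in\{0,1\}^L$, let $|w|_1$ be its number of ones. We now put
$$Y(w)=\sum_{j<L}d_j\,2^j\,3^{d_{j+1}+\dots+d_{L-1}},$$
$$R(w)=\prod_{j<L}\frac{3^{d_j}}2,\qquad B(w)=\max_{0\le j_0\le L}\ \prod_{j_0\le j<L}\frac{3^{d_j}}2 .$$
Then $B(w)\ge1$ and $Y(w)\le L\,2^LB(w)$.

The *type* of $w$ consists of $|w|_1$, the least $j_0$ attaining the maximum, and the number of ones in positions $j\ge j_0$. There are at most $(L+1)^3$ types, and $R$ and $B$ are constant on each type.

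**Lemma 6.1.** *If $W$ is the set of words of a given type, then $R^{4/3}B\,J_4(W)\le7.07^L$.*

*Proof.* Write a solution counted by $J_4(W)$ as a $4\times L$ array $(d^s_j)$, and let $a$ be the common number of ones in its rows. The equation reads
$$\sum_s(-1)^s\sum_jd_j^s\,2^j\,3^{\,a-d^s_0-\dots-d_j^s}=0 .$$
Reducing modulo $2^{j+1}$ shows that the parity of $\sum_sd_j^s$ is determined by the preceding columns.

Give the entry $d_j^s$ the weight $(3^{d_j^s}/2)^{\sigma_j}$, where $\sigma_j=1/3$ for $j<j_0$ and $\sigma_j=7/12$ for $j\ge j_0$. The product of the weights of any solution equals $R^{4/3}B$.

For an exponent $\sigma$, put $u=2^{-\sigma}$ and $v=(3/2)^\sigma$. The total weight of the columns of a prescribed parity is at most
$$\frac{(u+v)^4+(u-v)^4}2=\frac{1+6\cdot9^\sigma+81^\sigma}{16^\sigma}.$$
This equals $7.066\ldots$ for $\sigma=1/3$ and $7.063\ldots$ for $\sigma=7/12$. Summing over the columns, from the last to the first, gives the result. ∎

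*Proof of Theorem 1.4.* Let $4L\le n\le2^{3L}$, and suppose that $U^j(n)\ge n$ for all $j$. Cut the sequence of parities of $n,U(n),\dots,U^{4L-1}(n)$ into words $w_1,\dots,w_4$ of length $L$. Put $a_i=|w_1|_1+\dots+|w_i|_1$. Iterating $U$ gives
$$2^{4L}U^{4L}(n)=3^{a_4}n+\sum_{i=1}^42^{(i-1)L}\,3^{a_4-a_i}\,Y(w_i).\tag{6.1}$$
In particular, the four words determine $n$.

All iterates are at least $n$, so each odd step multiplies by at most $\frac32(1+\frac1{3n})$. Since $n\ge4L$, we get for $1\le i\le4$
$$n\le U^{iL}(n)\le n\,\frac{3^{a_i}}{2^{iL}}\Big(1+\frac1{3n}\Big)^{4L}\le2n\,\frac{3^{a_i}}{2^{iL}}.$$
Hence $3^{a_i}\ge K:=2^{L-1}$ for each $i$, and $R(w_1)\cdots R(w_4)\ge1/2$.

Fix four types $W_1,\dots,W_4$ that arise in this way, with values $R_i$ and $B_i$. This fixes the $a_i$. By (6.1),
$$\frac n{2^{4L}}\equiv-\sum_i\gamma_iY(w_i)\pmod1,$$
where the $\gamma_i$ are as in Proposition 5.1, with $b_i=(5-i)L$. The left-hand side lies in $[0,1/(2K)]$. Here $\min(K,2^{b_i})=K$ and $M_i=L2^LB_i$.

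By Proposition 5.1, the inequality $R_1\cdots R_4\ge1/2$ and Lemma 6.1, the number of $n$ with these types is
$$\ll e^{\varepsilon L}\prod_i\big(B_iJ_4(W_i)\big)^{1/4}\ll e^{\varepsilon L}\prod_i\big(R_i^{4/3}B_iJ_4(W_i)\big)^{1/4}\le e^{\varepsilon L}\,7.07^L$$
for every $\varepsilon>0$.

There are at most $(L+1)^{12}$ choices of types, and fewer than $4L$ integers $n<4L$. Take $L$ minimal with $8^L\ge x$. The theorem follows from $\log7.07/\log8=0.9405\ldots$ ∎

## 7. Perspectives

Theorem 1.1 does not show that the limit points of $\xi(p/q)^n$ modulo one cannot all lie in an interval of length $1/p$. For such a sequence, the digits would be balanced only on windows whose length may grow very slowly, and Lemma 3.2 would not apply.

The exponents in Section 6 are not the limit of the method. Any better bound for the moments $J_k(\mathcal L_L)$ improves Theorem 5.4, and these moments lend themselves to numerical computation. Proving that $Z_{3/2}(x)=x^{o(1)}$, or that $Z_{3/2}(x)=0$, seems to require a new idea, since Proposition 5.1 discards all cancellation between frequencies. It would also be interesting to obtain a power saving with effective constants, by replacing Lemma 3.3 with estimates for linear forms in logarithms.
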